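\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\lct}{lct}

\title{A short reduction of abundance to non-uniruled pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dorsch and Lazi\'c showed that, granted good models in lower dimensions, abundance for uniruled klt pairs follows from abundance for non-uniruled ones. We give a simpler proof. Its main point is that a root of an integrable pluricanonical form has no poles.
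\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Minimal Model Program predicts that a complex projective klt pair $(X,\Delta)$ with $K_X+\Delta$ pseudoeffective has a \emph{good model}, that is, a minimal model on which the adjoint divisor is semiample. This contains the abundance conjecture, according to which $K_X+\Delta$ is semiample as soon as it is nef.

Call $(X,\Delta)$ uniruled or non-uniruled according to whether $X$ is uniruled. The purpose of this note is to simplify the proof of two theorems of Dorsch and Lazi\'c \cite[Theorems 1.1 and 1.2]{DL15}.

\begin{thm}\label{thm:abundance}
Suppose that good models exist for all klt pairs of dimension less than $n$.

Then abundance for $n$-dimensional uniruled klt pairs follows from abundance for $n$-dimensional non-uniruled klt pairs.
\end{thm}

\begin{thm}\label{thm:good}
Suppose that good models exist for all klt pairs of dimension less than $n$.

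If they also exist for $n$-dimensional non-uniruled klt pairs, then they exist for $n$-dimensional uniruled klt pairs.
\end{thm}

Abundance for threefold pairs was completed in \cite{KMM94}, and good models of klt pairs of log general type were constructed in \cite{BCHM}. For uniruled pairs, Demailly, Hacon and P\u{a}un \cite[Section 8]{DHP13} used the pseudoeffective threshold to deduce nonvanishing from statements in lower dimensions; see also \cite{Gon15}. This was the point of departure of \cite{DL15}. Later, Lazi\'c and Meng \cite{LM21} extended the two theorems above to log canonical pairs, and Lazi\'c \cite{Laz23} removed the hypothesis in dimension $n$ when $X$ is not rationally connected. A proof of log abundance in all dimensions has recently been announced in \cite{Ope26}, and a shorter one in \cite{HJL26}. The latter uses the reduction in \cite{LM21}, which in turn quotes Theorem \ref{thm:abundance}. Our proof does not use any of these later results.

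The outline of the argument is that of \cite{DL15}. One may take $X$ smooth, so that $K_X$ is not pseudoeffective. Let $\tau$ be the least $t$ for which $K_X+t\Delta$ is pseudoeffective. The first step shows that $(X,\tau\Delta)$ has a good model. This settles the case $\tau=1$, and for $\tau<1$ it gives $K_X+\Delta\sim_\Q D\geq0$ with $\Supp\Delta\subseteq\Supp D$. The second step uses $D$ to construct a non-uniruled cover of $X$. We carry out both steps differently.

The main change is in the second step. Dorsch and Lazi\'c round $\Delta$ up to a reduced divisor. They then pass to a cyclic cover, a dlt model, a log resolution and an \'etale cover, and follow discrepancies along this tower; a variant \cite[Remark 3.7]{DL15} trades the dlt model for a toroidal resolution. We keep the pair klt. The relation $K_X\sim_\Q D-\Delta$ is then given by a pluricanonical form \emph{of finite volume}. Its root is a square integrable top form on a cover of $X\setminus\Supp D$, so it has no poles on any smooth compactification. That is the whole construction: it needs no dlt models, no toroidal geometry and no comparison of valuations.

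In the first step we retain from \cite{DHP13,DL15} the construction of a Mori fibre space by the ACC theorems. After that, \cite{DL15} obtains a relative good model from results of Birkar, Gongyo and Fujino, and treats a zero-dimensional base separately. Instead, we add exceptional divisors which make the boundary relatively big and create no new sections. Then \cite{BCHM} applies directly, whatever the dimension of the base. Terminal models and the uniruledness criterion of \cite{BDPP} are not invoked either.

In this way we also recover the sharper statement \cite[Theorem 1.3]{DL15}.

\begin{thm}\label{thm:main}
Suppose that good models exist for all klt pairs of dimension less than $n$.

Suppose further that every $n$-dimensional log smooth klt pair $(X,\Delta)$ with $|K_X|\neq\emptyset$ has a good model. Then good models exist for $n$-dimensional uniruled klt pairs.
\end{thm}

\section{Notation and known results}\label{sec:known}

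This section states the general results on which the proof rests. None of them is specific to uniruled pairs.

The ground field is $\C$, and varieties are normal and projective, apart from the open sets in the proof of Lemma \ref{lem:cover}. In a \emph{pair} $(X,\Delta)$, the boundary $\Delta$ is an effective $\Q$-divisor and $K_X+\Delta$ is $\Q$-Cartier. \emph{Log smooth} means that $X$ is smooth and $\Supp\Delta$ is a simple normal crossings divisor. A \emph{fibration} is a morphism $g\colon Y\to Z$ with $g_*\OO_Y=\OO_Z$, and a prime divisor is \emph{horizontal} if it dominates $Z$. The base $Z$ may be a point. When we say that good models exist for a class of pairs, we refer to those members of the class whose adjoint divisor is pseudoeffective. For the remaining terminology see \cite{KM98}.

About uniruledness we need a single fact: a smooth uniruled variety is covered by free rational curves \cite[Corollary 4.11]{Deb01}, so its canonical divisor is not pseudoeffective.

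\subsection{Good models and abundant divisors}

\begin{dfn}
Let $(X,\Delta)$ be a klt pair with a morphism to $Z$, and let $\varphi\colon X\dashrightarrow V$ be a birational contraction over $Z$ to a $\Q$-factorial variety. Set $\Delta_V=\varphi_*\Delta$. Then $(V,\Delta_V)$ is a \emph{log terminal model} of $(X,\Delta)$ over $Z$ if $K_V+\Delta_V$ is nef over $Z$ and, on a common resolution $p\colon W\to X$, $q\colon W\to V$,
\begin{equation}\label{eq:model}
p^*(K_X+\Delta)=q^*(K_V+\Delta_V)+N,
\end{equation}
where $N\geq0$ is $q$-exceptional and its support contains the strict transform of every divisor contracted by $\varphi$. The model is \emph{good} if $K_V+\Delta_V$ is semiample over $Z$. We omit $Z$ when it is a point.
\end{dfn}

Let $L$ be a $\Q$-Cartier $\Q$-divisor on $X$. We write $\kappa(L)$ for its Iitaka dimension and $\kappa_\sigma(L)$ for its numerical dimension in the sense of Nakayama. If $L$ is pseudoeffective, $\kappa_\sigma(L)$ is the largest integer $k\geq0$ such that
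$$\limsup_{m\to\infty}\,m^{-k}h^0(X,\lfloor mL\rfloor+A)>0$$
for some ample divisor $A$; otherwise $\kappa_\sigma(L)=-\infty$. One always has $\kappa(L)\leq\kappa_\sigma(L)$. We call $L$ \emph{abundant} if $\kappa(L)=\kappa_\sigma(L)\geq0$.

For the following properties see \cite[Lemma II.3.11, Proposition V.2.7]{Nak04} and \cite[\S2.2]{LP20}.

\begin{lem}\label{lem:dimensions}
Let $d$ stand for either $\kappa$ or $\kappa_\sigma$. All divisors below are $\Q$-Cartier $\Q$-divisors.
\begin{enumerate}
\item[(a)] If $L'\sim_\Q cL+E$ with $c\in\Q_{>0}$ and $E\geq0$, then $d(L)\leq d(L')$. In particular, $d$ takes the same value on effective divisors with the same support.
\item[(b)] If $f\colon Y\to X$ is a surjective morphism, then $d(f^*L)=d(L)$.
\item[(c)] If moreover $f$ is birational and $E\geq0$ is $f$-exceptional, then $d(f^*L+E)=d(L)$.
\end{enumerate}
\end{lem}

By (c) and \eqref{eq:model}, passing to a log terminal model, relative or not, changes neither $\kappa$ nor $\kappa_\sigma$ of the adjoint divisor. The same holds for the following operation. Given a log resolution $p\colon W\to X$ of a klt pair $(X,\Delta)$, write
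$$K_W+\Theta=p^*(K_X+\Delta)+R,$$
with $\Theta$ and $R$ effective and sharing no component. Then $R$ is $p$-exceptional, $p_*\Theta=\Delta$, and $(W,\Theta)$ is log smooth and klt. We call it a \emph{log smooth model} of $(X,\Delta)$.

\begin{thm}[{\cite[Theorem 4.3]{GL13}}]\label{thm:GL}
A klt pair $(X,\Delta)$ has a good model precisely when $K_X+\Delta$ is abundant.
\end{thm}

The reference assumes that $X$ is $\Q$-factorial, which one arranges by a small $\Q$-factorialisation.

\subsection{Results from the Minimal Model Program}

\begin{thm}[{\cite[Corollary 1.3.3, Theorem 1.2, Corollary 3.9.2]{BCHM}}]\label{thm:BCHM}
Let $(X,\Delta)$ be a $\Q$-factorial klt pair.
\begin{enumerate}
\item[(a)] If $K_X+\Delta$ is not pseudoeffective, then there are a birational contraction $\varphi\colon X\dashrightarrow Y$ and a fibration $g\colon Y\to Z$ such that $(Y,\varphi_*\Delta)$ is $\Q$-factorial and klt, $\dim Z<\dim Y$, $\rho(Y/Z)=1$, and $-(K_Y+\varphi_*\Delta)$ is $g$-ample.
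\item[(b)] If $K_X+\Delta$ is pseudoeffective and $X\to Z$ is a fibration such that $\Delta$ is big over $Z$, then $(X,\Delta)$ has a good model over $Z$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.5]{HMX14}}]\label{thm:ACC}
Fix $n$ and a set $I\subseteq[0,1]$ satisfying the descending chain condition. Consider pairs $(F,B)$ of dimension at most $n$ such that the coefficients of $B$ lie in $I$.
\begin{enumerate}
\item[(a)] The log canonical thresholds $\lct(F;B)$, taken over those pairs for which $F$ is klt, satisfy the ascending chain condition.
\item[(b)] The coefficients of $B$, taken over those pairs which are log canonical and satisfy $K_F+B\equiv0$, form a finite set.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 0.2]{Amb05}}]\label{thm:Ambro}
Let $(V,\Delta_V)$ be a klt pair and let $\psi\colon V\to T$ be a fibration with $K_V+\Delta_V\sim_\Q\psi^*H$ for a $\Q$-Cartier $\Q$-divisor $H$. Then $H\sim_\Q K_T+\Delta_T$ for some klt pair $(T,\Delta_T)$.
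\end{thm}

The last result is needed only for Theorem \ref{thm:abundance}, whose hypothesis concerns nef divisors. Birkar's theorem serves the same purpose in \cite{DL15}.

\begin{thm}[Birkar, Hashizume]\label{thm:Birkar}
Suppose that $\kappa(K_V)\geq0$ for every smooth variety $V$ of dimension $n-1$ with $K_V$ pseudoeffective. Then every $n$-dimensional klt pair $(X,\Delta)$ with $\kappa(K_X+\Delta)\geq0$ has a log terminal model.
\end{thm}

\begin{proof}
By \cite[Theorem 1.4]{Has18}, the hypothesis gives nonvanishing for log canonical pairs with real boundaries in dimensions at most $n-1$: a pseudoeffective adjoint divisor is $\R$-linearly equivalent to an effective one. The relative version follows by restricting to the generic fibre \cite[Lemma 3.2.1]{BCHM}. By \cite[Theorem 1.4 and Corollary 1.7]{Bir11}, relative nonvanishing in dimension $n-1$ yields minimal models for $n$-dimensional log canonical pairs with effective adjoint divisor. For klt pairs, these are log terminal models \cite[Section 2]{Bir11}.
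\end{proof}

\section{Good models for uniruled pairs}\label{sec:proof}

\begin{dfn}
Let $(X,\Delta)$ be a log smooth klt pair such that $K_X+\Delta$ is pseudoeffective and $K_X$ is not. Its \emph{pseudoeffective threshold} is
$$\tau=\min\{t\geq0\mid K_X+t\Delta\text{ is pseudoeffective}\}\in(0,1].$$
\end{dfn}

The first lemma is not new. Its argument comes from \cite[Proposition 8.7]{DHP13}, see also \cite{Gon15} and \cite[Theorem 3.3]{DL15}, and we include it to keep the proof complete.

\begin{lem}\label{lem:Mori}
Let $(X,\Delta)$ be a log smooth klt pair such that $K_X+\Delta$ is pseudoeffective and $K_X$ is not. Then its pseudoeffective threshold $\tau$ is rational. Moreover, there are a birational contraction $\varphi\colon X\dashrightarrow Y$ to a $\Q$-factorial variety and a fibration $g\colon Y\to Z$ with $\dim Z<\dim Y$, such that $\Delta_Y=\varphi_*\Delta$ is $g$-ample and
$$K_Y+\tau\Delta_Y\equiv_g0.$$
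\end{lem}

\begin{proof}
For a rational number $0\leq t<\tau$, let $X\dashrightarrow Y\xrightarrow{g}Z$ be obtained by applying Theorem \ref{thm:BCHM}(a) to $(X,t\Delta)$. Take a covering family of curves contracted by $g$. On these curves $K_Y+t\Delta_Y$ has negative degree, whereas the pseudoeffective divisor $K_Y+\tau\Delta_Y$ has non-negative degree. As $\rho(Y/Z)=1$, the divisor $\Delta_Y$ is $g$-ample, and $K_Y+s\Delta_Y\equiv_g0$ for a rational number $s\in(t,\tau]$. It suffices to show that $s=\tau$ for some $t$.

If not, we can choose values $t_i$ of $t$ one after another so that, with $s_i$ the corresponding values of $s$,
$$t_1<s_1<t_2<s_2<\dots<\tau.$$
Let $F_i$ be a general fibre of the corresponding fibration $Y_i\to Z_i$, and set $B_i=\Delta_{Y_i}|_{F_i}$. Then $B_i\neq0$, its coefficients are among those of $\Delta$, the pair $(F_i,t_iB_i)$ is klt, and $K_{F_i}+s_iB_i\equiv0$.

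Whenever $(F_i,s_iB_i)$ is not log canonical, we have $t_i<\lct(F_i;B_i)<s_i$. By Theorem \ref{thm:ACC}(a), this happens for only finitely many $i$. Since $(s_i)$ is increasing, the coefficients of the divisors $s_iB_i$ satisfy the descending chain condition, so they form a finite set by Theorem \ref{thm:ACC}(b). This is impossible, because the $s_i$ are distinct and the $B_i$ are non-zero with coefficients in a fixed finite set.
\end{proof}

\begin{pro}\label{pro:threshold}
Suppose that good models exist for all klt pairs of dimension less than $n$.

Let $(X,\Delta)$ and $\tau$ be as in Lemma \ref{lem:Mori}, with $\dim X=n$. Then $K_X+\tau\Delta$ is abundant.
\end{pro}

\begin{proof}
Take $\varphi\colon X\dashrightarrow Y$ and $g\colon Y\to Z$ from Lemma \ref{lem:Mori}. Let $(W,\Theta)$ be a log smooth model of $(X,\tau\Delta)$ such that the induced map $q\colon W\to Y$ is a morphism. We must show that the pseudoeffective divisor $L=K_W+\Theta$ is abundant. Since $\varphi$ extracts no divisors,
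\begin{equation}\label{eq:push}
q_*\Theta=\tau\Delta_Y\quad\text{and}\quad q_*L=K_Y+\tau\Delta_Y\equiv_g0.
\end{equation}
Let $E$ be the sum of the $q$-exceptional prime divisors which are horizontal over $Z$, and fix a rational number $\varepsilon>0$ such that $(W,\Theta+\varepsilon E)$ is klt.

\medskip

\emph{Step 1: $L+\delta E$ is abundant for every rational $0<\delta\leq\varepsilon$.}
The divisor $q^*\Delta_Y$ is big over $Z$, and each of its horizontal components occurs in $\Theta+\delta E$. Hence $\Theta+\delta E$ is big over $Z$. By Theorem \ref{thm:BCHM}(b), the pair $(W,\Theta+\delta E)$ has a good model $(V,\Theta_V)$ over $Z$. Thus there are a fibration $\psi\colon V\to T$ over $Z$ and a $\Q$-divisor $H$ on $T$, ample over $Z$, with $K_V+\Theta_V\sim_\Q\psi^*H$. By Lemma \ref{lem:dimensions},
$$\kappa(L+\delta E)=\kappa(H)\quad\text{and}\quad\kappa_\sigma(L+\delta E)=\kappa_\sigma(H);$$
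in particular, $H$ is pseudoeffective. By \eqref{eq:push}, the divisor $L+\delta E$ is not big over $Z$, so $\dim T<n$. By Theorem \ref{thm:Ambro}, $H$ is $\Q$-linearly equivalent to the adjoint divisor of a klt pair on $T$. This pair has a good model by hypothesis. Hence $H$ is abundant by Theorem \ref{thm:GL}, and so is $L+\delta E$.

\medskip

\emph{Step 2: every effective $\Q$-divisor $M\sim_\Q L+\varepsilon E$ satisfies $M\geq\varepsilon E$.}
Let $0<\delta<\varepsilon$ be rational. Step 1 gives $\kappa(L+\delta E)\geq0$, so there is a $\Q$-divisor $M'\sim_\Q L+\varepsilon E$ with $M'\geq(\varepsilon-\delta)E$. Write $k(M-M')=\ddiv u$, where $k$ is a positive integer and $u\in\C(W)=\C(Y)$. The effective divisors $q_*M$ and $q_*M'$ are numerically trivial over $Z$ by \eqref{eq:push}, so they have no horizontal components. Therefore $u$ has no poles on the generic fibre of $g$, which means that $u\in\C(Z)$. It follows that $M$ and $M'$ have the same coefficient along every horizontal prime divisor on $W$. Thus $M\geq(\varepsilon-\delta)E$, and we let $\delta$ tend to zero.

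\medskip

By Step 2, sufficiently divisible multiples of $L$ and of $L+\varepsilon E$ have the same sections. Together with Step 1 and Lemma \ref{lem:dimensions}(a), this gives
$$\kappa(L)=\kappa(L+\varepsilon E)=\kappa_\sigma(L+\varepsilon E)\geq\kappa_\sigma(L),$$
so $L$ is abundant.
\end{proof}

\begin{rem}
The boundary $\Theta$ itself need not be big over $Z$. For example, let $W=X$ be the blowup of $Y=\mathbb P^2$ at the base points of a general pencil of cubics, let $\Delta$ be half the sum of two smooth elliptic fibres, and let $Z$ be a point. The passage to the limit in Step 2 is a relative form of a device from \cite{LP18,Jia22}, recorded in \cite[Lemma 3.1]{Laz24}. For more general results on good models of fibred pairs, which are not needed here, see \cite[Theorem 1.3]{GL13} and \cite[Proposition 3.2]{Laz24}.
\end{rem}

We turn to the covering construction, which takes the place of \cite[\S2.3 and Theorem 3.5]{DL15}. It makes no use of the Minimal Model Program.

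\begin{lem}\label{lem:cover}
Let $(X,\Delta)$ be a log smooth klt pair of dimension $n$. Suppose that $K_X+\Delta\sim_\Q D$ for an effective $\Q$-divisor $D$ with $\Supp\Delta\subseteq\Supp D$. Then there is a log smooth klt pair $(X',\Delta')$ of dimension $n$ such that $|K_{X'}|\neq\emptyset$ and
\begin{equation}\label{eq:same}
\kappa(K_{X'}+\Delta')=\kappa(K_X+\Delta),\qquad\kappa_\sigma(K_{X'}+\Delta')=\kappa_\sigma(K_X+\Delta).
\end{equation}
\end{lem}

\begin{proof}
Since $K_X\sim_\Q D-\Delta$, for some $m>0$ there is a rational $m$-canonical form $\omega$ on $X$ with
$$\ddiv\omega=m(D-\Delta).$$
It has neither zeros nor poles on $U=X\setminus\Supp D$. Its $m$-th roots therefore form a finite \'etale cover of $U$, contained in the total space of the canonical bundle. Let $U'$ be a connected component of this cover. It carries a tautological nowhere vanishing $n$-form $\eta$, whose $m$-th power is the pullback of $\omega$.

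Normalise $X$ in $\C(U')$, and take a log resolution which is an isomorphism over $U'$. This gives a generically finite morphism $f\colon X'\to X$ from a smooth projective variety such that $X'\setminus U'=\Supp f^*D$ has simple normal crossings. Viewing $\eta$ as a rational form on $X'$, we obtain a canonical divisor $G=\ddiv\eta$ with $\Supp G\subseteq\Supp f^*D$.

We claim that $G\geq0$. If $\omega=a\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$ in local coordinates, let $|\omega|^{2/m}$ be $|a|^{2/m}$ times the Lebesgue measure. This does not depend on the coordinates, and $|\eta|^2$ is defined likewise. Near any point of $X$, choose coordinates in which $\Delta=\sum b_i\{z_i=0\}$. As $D\geq0$, the density $|a|^{2/m}$ is at most a constant times $\prod|z_i|^{-2b_i}$, which is locally integrable because all $b_i<1$. Since $X$ is compact,
$$\int_{U'}|\eta|^2=\deg f\cdot\int_U|\omega|^{2/m}<\infty.$$
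If $\eta$ had a pole along a prime divisor of $X'$, with equation $w=0$ near a general point, then the density of $|\eta|^2$ there would be at least a positive constant times $|w|^{-2}$. This is not integrable, and the claim follows.

Thus $G\in|K_{X'}|$. Set $\Delta'=cf^*D$, with $c>0$ rational and so small that $\lfloor\Delta'\rfloor=0$. Then $(X',\Delta')$ is log smooth and klt, and
$$K_{X'}+\Delta'\sim_\Q G+cf^*D.$$
The right-hand side is effective and has the same support as $f^*D$, so \eqref{eq:same} follows from Lemma \ref{lem:dimensions}(a) and (b).
\end{proof}

\begin{rem}
The model case is $X=\mathbb P^2$ with $\Delta=tC$ and $D=(t-\frac12)C$, where $C$ is a smooth sextic and $\frac12<t<1$. Here $X'$ is the K3 double plane branched along $C$.

The idea of reaching a non-uniruled variety through a cyclic cover branched along $D$ is due to \cite{DL15}. The other ingredients are classical. Square integrable top forms extend across divisors, and the klt condition is an integrability condition \cite[Section 3]{Kol97}. Roots of pluricanonical forms are also a standard tool in the theory of the canonical bundle formula, where they are taken on the generic fibre \cite{FM00,Amb05}.
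\end{rem}

The two steps combine as follows.

\begin{pro}\label{pro:alternative}
Suppose that good models exist for all klt pairs of dimension less than $n$.

Let $(X,\Delta)$ be an $n$-dimensional uniruled klt pair with $K_X+\Delta$ pseudoeffective. Then $K_X+\Delta$ is abundant, or there is an $n$-dimensional log smooth klt pair $(X',\Delta')$ with $|K_{X'}|\neq\emptyset$ which satisfies \eqref{eq:same}.
\end{pro}

\begin{proof}
We may replace $(X,\Delta)$ by a log smooth model. Then $K_X$ is not pseudoeffective, since $X$ is smooth and uniruled. The pseudoeffective threshold $\tau$ is rational by Lemma \ref{lem:Mori}, and $K_X+\tau\Delta$ is abundant by Proposition \ref{pro:threshold}. If $\tau=1$, this is the first alternative. If $\tau<1$, choose an effective $\Q$-divisor $D_\tau\sim_\Q K_X+\tau\Delta$, and apply Lemma \ref{lem:cover} with $D=D_\tau+(1-\tau)\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
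Let $(X,\Delta)$ be as in Proposition \ref{pro:alternative}. In the second alternative, $(X',\Delta')$ has a good model by hypothesis, so $K_{X'}+\Delta'$ is abundant by Theorem \ref{thm:GL}. Hence $K_X+\Delta$ is abundant in both alternatives, and $(X,\Delta)$ has a good model by Theorem \ref{thm:GL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abundance}]
We first check the hypothesis of Theorem \ref{thm:main}. Let $(X',\Delta')$ be an $n$-dimensional log smooth klt pair with $|K_{X'}|\neq\emptyset$. Then $X'$ is not uniruled, and $(X',\Delta')$ has a log terminal model by Theorem \ref{thm:Birkar}. This model is a non-uniruled klt pair with nef adjoint divisor, so it is good by the assumed case of abundance.

Now let $(X,\Delta)$ be an $n$-dimensional uniruled klt pair with $K_X+\Delta$ nef. By Theorem \ref{thm:main} it has a good model $(V,\Delta_V)$. The divisor $N$ in \eqref{eq:model} is effective, $q$-exceptional and $q$-nef, hence zero by the negativity lemma \cite[Lemma 3.39]{KM98}. Therefore $p^*(K_X+\Delta)$ is semiample, and so is $K_X+\Delta$.
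\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
A smooth variety with an effective canonical divisor is not uniruled, so Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
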